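\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\af}{\mathbb{A}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\M}{\overline{M}}

\begin{document}
\title[The Hilbert property for $\M_{1,n}$]{The Hilbert property for moduli spaces of pointed curves of genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The moduli space $\M_{1,n}$ is rational for $n\le 10$ and has non-negative Kodaira dimension for $n\ge 11$. We prove the Corvaja--Zannier conjecture on the potential Hilbert property for all these spaces: $\M_{1,n}$ has the Hilbert property over every number field containing a multiquadratic field of degree at least $n-1$. The proof combines a criterion in terms of ranks of elliptic curves with a root number computation and the recent proof of Goldfeld's conjecture. Independently of the latter, we show that $\M_{1,11}$ has the Hilbert property over $\qq$.
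\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a geometrically integral variety over a number field $K$. A subset of $X(K)$ is \emph{thin} if it is contained in a finite union of sets $Z(K)$ and $\pi(Y(K))$, where $Z\subsetneq X$ is closed, $Y$ is integral, and $\pi\colon Y\to X$ is dominant and generically finite of degree at least $2$. If $X(K)$ is not thin, then $X$ has the \emph{Hilbert property} over $K$. This is a birational invariant, and Hilbert's irreducibility theorem says that it holds for rational varieties.

Corvaja and Zannier \cite{CZ} showed that a normal projective variety with the Hilbert property is geometrically simply connected. They proposed a converse: a simply connected smooth projective variety with dense rational points should have the Hilbert property, at least over a finite extension. See \cite{FJ} for a survey. Known cases include the Fermat quartic \cite{CZ}, other surfaces with two genus one fibrations \cite{De,GM}, and certain del Pezzo surfaces of degree one \cite{DSW}. These proofs move rational points along more than one family of curves of low genus.

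We consider the coarse moduli space $\M_{1,n}$ of stable $n$-pointed curves of genus one. It is simply connected \cite{BP}. Its $\qq$-points are dense, as one sees by marking multiples of a point of infinite order. This leads to the following questions.

\begin{question}\label{ques}
Let $n\ge 1$.
\begin{itemize}
\item[a)] Does $\M_{1,n}$ have the Hilbert property over some number field?
\item[b)] Can such a field be given explicitly, with degree linear in $n$?
\item[c)] Can it be taken to be $\qq$?
\end{itemize}
\end{question}

For $n\le 10$ all three answers are positive, because $\M_{1,n}$ is rational \cite{Bel}. The Kodaira dimension of $\M_{1,n}$ is $0$ for $n=11$ and $1$ for $n\ge 12$ \cite{BF}, and to our knowledge even a) was open in all these cases.

The dense set of points just described is thin: some difference of marked points is divisible by $2$, so the points lift to finitely many covers. In fact, the Hilbert property requires elliptic curves of rank at least $n-1$, and they have to be found over a field which is fixed before the covers are given.

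\section{Main results}

Put $\Delta=4A^3+27B^2$ and $U=\af^2\setminus\{\Delta=0\}$. For $t=(A,B)\in U(K)$ let $E_t$ be the curve $y^2=x^3+Ax+B$, and set
$$\mathcal R_r(K)=\{t\in U(K)\mid \operatorname{rank}E_t(K)\ge r\}.$$

\begin{defi}\label{def:trans}
Let $h=g_1\cdots g_s\in K[A,B]$ be squarefree, with the $g_j$ irreducible. A point $t\in K^2$ \emph{crosses $g_j$} at a prime $\fq$ of $K$ if $t$ is $\fq$-integral and
$$v_\fq(g_j(t))=v_\fq(h(t))=1.$$
A set $\mathcal R\subseteq U(K)$ is \emph{transversal} if the following holds for every such $h$ divisible by $\Delta$, every thin set $\Theta\subset K^2$ and every finite set $\mathcal S$ of primes: some $t\in\mathcal R\setminus\Theta$ crosses each $g_j$ at some prime outside $\mathcal S$.
\end{defi}

Our first result is a general criterion.

\begin{theorem}\label{thm:crit}
Let $K$ be a number field and $r\ge 1$.
\begin{itemize}
\item[a)] If $\mathcal R_r(K)$ is transversal, then $\M_{1,r+1}$ has the Hilbert property over $K$.
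\item[b)] If $\M_{1,r+1}$ has the Hilbert property over $K$, then $\mathcal R_r(K)$ is not thin.
\end{itemize}
\end{theorem}

Applying it to a variant of N\'eron's curves of rank $10$ answers Question \ref{ques}c) in the first non-rational case.

\begin{theorem}\label{thm:eleven}
The variety $\M_{1,11}$ has the Hilbert property over every number field.
\end{theorem}

Our main theorem answers Questions \ref{ques}a) and b) for all $n$. By a multiquadratic field we mean a finite compositum of quadratic extensions of $\qq$.

\begin{theorem}\label{thm:main}
Let $n\ge 1$, and let $K$ be a number field containing a multiquadratic field of degree at least $n-1$. Then $\M_{1,n}$ has the Hilbert property over $K$.
\end{theorem}

For example, the field $\qq(\sqrt{-1},\sqrt2,\sqrt3,\sqrt5)$ works for all $n\le 17$.

These theorems are proved in Section \ref{sec:proofs}. We work on the fibre powers of the Weierstrass family. Covers which ramify on the fibres are handled by \cite{CDJLZ}. The essential remaining covers give classes in the Galois cohomology of the $\ell$-torsion of the generic curve. Every non-zero class ramifies along some curve in $\af^2$, and can therefore be excluded by a local condition at one prime. The zero class is excluded by choosing $r$ independent points. For Theorem \ref{thm:main}, we obtain these points by making many quadratic twists have root number $-1$ at once.

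We do not settle Question \ref{ques}c) for any $n\ge 12$; see Section \ref{sec:fields}. In Section \ref{sec:gen} we extend the method to other families of elliptic curves.

\begin{theorem}\label{thm:gen}
Let $E_0\colon y^2=x^3+A_0(\tau)x+B_0(\tau)$ be an elliptic curve with $A_0,B_0\in\zz[\tau]$, and let $k$ be the number of distinct complex roots of its discriminant. Assume that for every prime $\ell$, the module $E_0[\ell]$ is absolutely irreducible under the absolute Galois group of $\overline\qq(\tau)$. Let $W_r$ be the quotient of the $r$-fold fibre power of this elliptic surface by simultaneous inversion. Then $W_r$ has the Hilbert property over every number field containing a multiquadratic field of degree at least $2r+4k$.
\end{theorem}

Theorems \ref{thm:main} and \ref{thm:gen} use Theorem \ref{thm:goldfeld} below, which is at present available in preprint form. Theorems \ref{thm:crit} and \ref{thm:eleven} do not use it.

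\section{Prerequisites}

\subsection{Thin sets and specialization}

The following facts are standard; see \cite[Chapter 3]{Se1} and \cite[Chapters 9 and 11]{Se2}.

\begin{prop}\label{prop:thin}\
\begin{itemize}
\item[i)] If $K/K_0$ is finite and $X$ is defined over $K_0$, then a thin subset of $X(K)$ meets $X(K_0)$ in a thin set. In particular, the Hilbert property passes to finite extensions.
\item[ii)] Preimages of thin sets under a dominant morphism with geometrically integral generic fibre are thin.
\item[iii)] If $\Theta\subset\qq^{m+1}$ is thin, then $\{x\mid (u,x)\in\Theta\}$ is thin for all $u$ outside a thin subset of $\qq^m$.
\item[iv)] The integers in a thin subset of $\qq$ have density $0$. The complement of a thin subset of $\qq^m$ is dense in $\prod_{q\in\mathcal S}\qq_q^m$ for every finite set $\mathcal S$ of primes.
\item[v)] (N\'eron) Independent sections of a family of elliptic curves over a $\qq$-rational variety remain independent at all rational points outside a thin set.
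\end{itemize}
\end{prop}

We also need the following theorem of Corvaja, Demeio, Javanpeykar, Lombardo and Zannier.

\begin{theorem}[{\cite[Theorem 1.3]{CDJLZ}}]\label{thm:cdjlz}
Let $\mathcal A$ be an abelian variety over a number field $K$, and let $\Omega\subseteq\mathcal A(K)$ be a Zariski dense subgroup. Let $\pi_i\colon Y_i\to\mathcal A$ be finitely many finite surjective ramified morphisms, with $Y_i$ normal and geometrically integral. Then $\Omega\setminus\bigcup_i\pi_i(Y_i(K))$ is Zariski dense in $\mathcal A$.
\end{theorem}

The next lemma is a form of the specialization inertia theorem of Grothendieck and Beckmann \cite{Be}.

\begin{lemma}\label{lem:inertia}
Let $h=g_1\cdots g_s$ be as in Definition \ref{def:trans}, and fix a finite \'etale Galois cover of $\af^2_K\setminus\{h=0\}$ with group $G$. For all but finitely many $\fq$, the following holds. If $t$ crosses $g_j$ at $\fq$, then the specialization homomorphism $G_K\to G$ at $t$ maps an inertia group at $\fq$ onto an inertia group of the divisor $g_j=0$.
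\end{lemma}

\begin{proof}
After inverting finitely many primes, the $g_j$ have integral coefficients, $|G|$ is invertible, and the cover extends to an \'etale cover of the complement of $h=0$ in the arithmetic affine plane. Let $\mathcal O$ be the strict henselization of that plane at the reduction of $t$, with maximal ideal $\mathfrak m$. As $v_\fq(h(t))=1$, we have $h\in\mathfrak m\setminus\mathfrak m^2$. Moreover $h/g_j$ is a unit of $\mathcal O$.

By Abhyankar's lemma \cite[Exp.\ XIII, \S5]{SGA}, a connected component of the cover over $\mathcal O[1/h]$ is obtained by adjoining a root $h^{1/e}$. Its stabilizer $I\le G$ is therefore an inertia group of $g_j=0$. The pullback of this component along $t$ is the field $K_\fq^{\rm nr}(h(t)^{1/e})$, which has degree $e$. Hence the inertia group at $\fq$ maps onto $I$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\pi\colon V\to\af^2$ be a morphism of smooth $\qq$-varieties, and let $h=g_1\cdots g_s$ be as above. Assume that $\pi$ is smooth at a point $v\in V(\overline\qq)$ such that $\pi(v)$ lies on $g_j=0$ and is a smooth point of $h=0$. Then there are infinitely many primes $\fq$ with $K_\fq=\qq_q$ such that the conditions defining ``$\pi(w)$ crosses $g_j$ at $\fq$'' hold for all $w$ in a non-empty open subset of $V(\qq_q)$.
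\end{lemma}

\begin{proof}
Spread out over a ring of $\mathcal S$-integers. Let $q$ be a large prime which splits completely in a number field containing $K$ over which $v$ is defined. At the reduction of $v$, the function $g_j\circ\pi$ vanishes with non-zero differential, and $(h/g_j)\circ\pi$ does not vanish. By Hensel's lemma, $g_j\circ\pi$ takes the value $q$ somewhere in this residue disc. The required conditions hold at such a point, and they are open.
\end{proof}

\subsection{Root numbers and ranks of quadratic twists}

Let $E/\qq$ be an elliptic curve of conductor $N$. Write $W(E)$ for its root number and $E^e$ for its quadratic twist by $e$. If $e$ is a fundamental discriminant coprime to $N$, with Dirichlet character $\chi_e$, then
\begin{equation}\label{eq:root}
W(E^e)=\chi_e(-N)\,W(E).
\end{equation}
For a multiquadratic field $L$, let $\mathcal D_L$ consist of $1$ and the discriminants of the quadratic subfields of $L$. Then $|\mathcal D_L|=[L:\qq]$, and
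\begin{equation}\label{eq:rank}
\operatorname{rank}E(L)=\sum_{m\in\mathcal D_L}\operatorname{rank}E^m(\qq).
\end{equation}

Smith \cite{Sm} proved the analogue of Goldfeld's conjecture for $2^\infty$-Selmer coranks. The conjecture itself is proved in \cite{OA}.

\begin{theorem}[\cite{Sm,OA}]\label{thm:goldfeld}
For every elliptic curve $E/\qq$, the twists $E^e$ of analytic rank $0$, and those of analytic rank $1$, each have density $1/2$ among the squarefree integers $e$ ordered by absolute value.
\end{theorem}

By the theorems of Gross--Zagier and Kolyvagin, it follows that
\begin{equation}\label{eq:gold}
W(E^e)=-1\quad\Longrightarrow\quad\operatorname{rank}E^e(\qq)=1
\end{equation}
for all squarefree $e$ outside a set of density $0$.

\section{Proof of the main results}\label{sec:proofs}

\subsection{Some preparations}

Let $X_r\to U$ be the $r$-fold fibre power of the family $(E_t)$. The group $\mathbb G_m$ acts on $A,B,x_i,y_i$ with weights $4,6,2,3$, and the field of invariants is the function field of $\M_{1,r+1}$. Since $y_1/x_1$ has weight $1$,
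\begin{equation}\label{eq:bir}
X_r\text{ is birational over $\qq$ to }\M_{1,r+1}\times\af^1.
\end{equation}

Let $F=K(A,B)$, and let $E/F$ be the generic fibre of the family. The group $\pi_1(U(\mathbb C))$ is the braid group on three strands. It is generated by two meridians $\sigma_1,\sigma_2$ of the curve $\Delta=0$, which act on the homology of the fibre by
$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
In particular, for every prime $\ell$ the module $E[\ell]$ is absolutely irreducible under the geometric fundamental group.

\begin{lemma}\label{lem:ram}
Every non-zero $c\in H^1(F,E[\ell])$ has non-zero restriction to the inertia group of some prime divisor of $\af^2_K$.
\end{lemma}

\begin{proof}
Suppose that all these restrictions vanish. By purity of the branch locus, $c$ comes from $H^1(\pi_1(U_K),E[\ell])$. This group injects into $H^1(\pi_1(U_{\overline K}),E[\ell])$, since $E[\ell]$ has no non-zero geometric invariants.

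Each $\sigma_i$ generates an inertia group of $\Delta=0$. So a cocycle representing $c$ takes at $\sigma_i$ a value in the line $(\sigma_i-1)E[\ell]$. The matrices above show that the map
$$E[\ell]\longrightarrow(\sigma_1-1)E[\ell]\oplus(\sigma_2-1)E[\ell],\qquad v\longmapsto((\sigma_1-1)v,(\sigma_2-1)v)$$
is bijective. Hence the cocycle agrees with a coboundary on both generators, and $c=0$.
\end{proof}

For $c\in H^1(F,E[\ell])$, let $E_c\to E$ be the corresponding $\ell$-covering. For $\mathbf a\in\zz^r$ and $P\in E^r$, write $\mathbf a\cdot P=\sum a_iP_i$.

\begin{lemma}\label{lem:etale}
Let $Y\to E^r$ be finite \'etale of degree at least $2$, with $Y$ geometrically integral over $F$. Then there exist a prime $\ell$, a vector $\mathbf a\in\zz^r\setminus\ell\zz^r$ and a class $c\in H^1(F,E[\ell])$ such that $Y\to E^r\xrightarrow{\mathbf a}E$ factors through $E_c\to E$.
\end{lemma}

\begin{proof}
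Write $\pi_1(E^r)=T^r\rtimes G_F$, where $T$ is the adelic Tate module of $E$. The cover corresponds to an open subgroup $H$ which surjects onto $G_F$. Thus $\Lambda=H\cap T^r$ is a proper open $G_F$-submodule of $T^r$.

A simple quotient of $T^r/\Lambda$ is a quotient of $E[\ell]^r$ for some $\ell$. By absolute irreducibility, it is isomorphic to $E[\ell]$, and the quotient map is given by a vector $\mathbf a$ as required. The image of $H$ in $E[\ell]\rtimes G_F$ meets $E[\ell]$ trivially, so it is the graph of a cocycle. The preimage of this graph in $\pi_1(E)$ defines an $\ell$-covering through which $Y$ factors.
\end{proof}

Denote by $\delta_t\colon E_t(K)/\ell E_t(K)\hookrightarrow H^1(K,E_t[\ell])$ the Kummer map.

\begin{lemma}\label{lem:kummer}
Let $\fq\nmid 6\ell$, and let $t\in U(K)$ be $\fq$-integral with $v_\fq(\Delta(t))\le 1$. Then every class in the image of $\delta_t$ restricts to zero on the inertia group at $\fq$.
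\end{lemma}

\begin{proof}
The reduction is good or of type $I_1$. So the geometric special fibre of the N\'eron model is an elliptic curve or $\mathbb G_m$, and $E_t(K_\fq^{\rm nr})$ is $\ell$-divisible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\begin{proof}
a) By \eqref{eq:bir} and Proposition \ref{prop:thin}ii), it suffices to show that $X_r(K)$ is not thin. Let $Z\subsetneq X_r$ be closed, and let $\pi_i\colon Y_i\to X_r$ be finitely many covers of degree at least $2$. After enlarging $Z$, we may assume that each $Y_i$ is normal and integral and each $\pi_i$ is finite and surjective. We sort the covers into three types according to their generic fibres $Y_{i,F}\to E^r$.

\begin{itemize}
\item[I)] \emph{$Y_{i,F}$ is not geometrically integral.} Then $Y_i\to U$ factors through an integral finite cover of $U$ of degree at least $2$. So $Y_{i,t}(K)=\emptyset$ for $t$ outside a thin set.
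\item[II)] \emph{$Y_{i,F}$ is geometrically integral and ramified over $E^r$.} Then for $t$ in a dense open set, $Y_{i,t}$ is normal, geometrically integral and ramified over $E_t^r$.
\item[III)] \emph{$Y_{i,F}$ is geometrically integral and \'etale over $E^r$.} Choose $(\ell_i,\mathbf a_i,c_i)$ by Lemma \ref{lem:etale} and spread out. For $t$ in a dense open set, every $P\in\pi_i(Y_{i,t}(K))$ satisfies
\begin{equation}\label{eq:cond}
\delta_t(\mathbf a_i\cdot P)=c_i(t)\quad\text{in }H^1(K,E_t[\ell_i]).
\end{equation}
\end{itemize}
Let $\Theta\subset K^2$ be a thin set outside which all these statements hold and $Z_t\ne E_t^r$.

Choose a finite Galois extension of $F$, with group $G$, which trivializes all the modules $E[\ell_i]$ and all the classes $c_i$. Let $h$ be a squarefree multiple of $\Delta$ such that this extension is \'etale over $\{h\neq0\}$. If $c_i\ne0$, then by Lemma \ref{lem:ram} it has non-zero restriction to the inertia group $I\le G$ of some irreducible factor of $h$.

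By transversality, there is $t\in\mathcal R_r(K)\setminus\Theta$ which crosses every irreducible factor of $h$. We may require the primes involved to lie outside any fixed finite set, so that Lemmas \ref{lem:inertia} and \ref{lem:kummer} apply to them. Inflation is injective on $H^1$. Hence, for each $c_i\ne0$, Lemma \ref{lem:inertia} shows that $c_i(t)$ is non-zero on the inertia group at one of these primes. By Lemma \ref{lem:kummer}, equation \eqref{eq:cond} then has no solution.

Now let $P^0\in E_t(K)^r$ be an $r$-tuple which is part of a basis of $E_t(K)$ modulo torsion. Put $\Omega=(\prod_i\ell_i)E_t(K)^r$, a Zariski dense subgroup of $E_t^r$. For $P\in P^0+\Omega$ we have $\mathbf a_i\cdot P\notin\ell_iE_t(K)$. So \eqref{eq:cond} also fails when $c_i=0$, and no point of $P^0+\Omega$ lifts to a cover of type I or III.

Finally, apply Theorem \ref{thm:cdjlz} to $\Omega$ and the covers of type II, translated by $-P^0$. This gives a point of $P^0+\Omega$ outside $Z$ which lifts to none of the covers.

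b) The Hilbert property is stable under products \cite{BSFP}, so $X_r(K)$ is not thin by \eqref{eq:bir}. For each non-zero $\mathbf a\in\{0,1\}^r$, the equation $2Q=\mathbf a\cdot P$ defines an integral cover of $X_r$ of degree $4$. The non-zero $2$-torsion points define one of degree $3$. If $(t,P)\in X_r(K)$ lifts to none of these covers, then $E_t(K)[2]=0$ and the $P_i$ are independent in $E_t(K)/2E_t(K)$. Thus $t\in\mathcal R_r(K)$. So the preimage of $\mathcal R_r(K)$ in $X_r(K)$ is not thin, and the claim follows from Proposition \ref{prop:thin}ii).
\end{proof}

\subsection{A first application: Proof of Theorem \ref{thm:eleven}}

We use N\'eron's idea \cite{Ne} of combining a pencil of cubics with two lines tangent to one of its members. To verify transversality, we describe the resulting parameter space in two ways.

Let $\mathcal C\subset\af^{10}$ be the open set of ternary cubic forms $\Phi$ whose curve $C$ is smooth, or geometrically irreducible and nodal. The classical invariants define a morphism $f\colon\mathcal C\to\af^2$, normalized by
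$$f(y^2z-x^3-Axz^2-Bz^3)=(A,B).$$
If $C$ is smooth, then its Jacobian is $E_{f(\Phi)}$, and the geometric fibre of $f$ through $\Phi$ is a single $SL_3$-orbit; see \cite{Fi}. The Weierstrass forms give a section of $f$ over $\af^2\setminus\{0\}$, so $f$ is smooth at these forms.

Let $V$ be the $\qq$-variety parametrizing a form $\Phi\in\mathcal C$ together with the following data:
\begin{itemize}
\item[1)] two lines $L_1,L_2$ meeting in a single point $O\notin C$, and labelled distinct points $P_i,R_i,R_i'$ with $C\cdot L_i=P_i+R_i+R_i'$;
\item[2)] points $Q_i\in L_i\setminus(C\cup\{O\})$ for $i=1,2$;
\item[3)] a cubic $C'$ with $C'\cdot L_i=P_i+2Q_i$ for $i=1,2$, which meets $C$ in nine distinct labelled points $P_1,\dots,P_9$.
\end{itemize}

\begin{lemma}\label{lem:V}\
\begin{itemize}
\item[a)] The morphism $V\to\mathcal C$ is smooth, with non-empty geometrically integral fibres.
\item[b)] The Jacobian of $C$ has rank at least $10$ over $\qq(V)$.
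\item[c)] The variety $V$ is $\qq$-rational.
\end{itemize}
\end{lemma}

\begin{proof}
a) The data 1) amount to a point $(R_1,R_1',R_2,R_2')$ in a dense open subset of the fourth power of the smooth locus of $C$. The data 2) vary in a dense open subset of $L_1\times L_2$.

Up to a scalar, there is a unique section of $\mathcal O(3)$ on $L_1\cup L_2$ with divisor $P_1+2Q_1+P_2+2Q_2$. Extend it to a cubic form $\Psi$, and let $\lambda_i$ be an equation of $L_i$. The cubics with the prescribed intersections with $L_1$ and $L_2$ are then
$$\Psi+\lambda_1\lambda_2\mu=0,$$
where $\mu$ runs through the space $\af^3$ of linear forms.

On $C$, the linear system spanned by $\Psi$ and the forms $\lambda_1\lambda_2\mu$ has base divisor $P_1+P_2$. Its moving part has degree $7$. It maps $C$ birationally onto a curve in $\pp^3$, because the ratios of linear forms generate the function field of $C$. By the uniform position theorem \cite{Ha}, the monodromy group of the hyperplane sections is $S_7$. So the labellings $(P_3,\dots,P_9)$ form a geometrically connected \'etale cover of a dense open subset of $\af^3$. Each of these steps is smooth in families, which proves a).

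b) Let $H$ be the class of a line. We claim that the ten classes
$$R_1'-R_1,\quad R_2-R_1,\quad R_2'-R_1,\quad H-3R_1,\quad P_j-P_9\ \ (3\le j\le8)$$
are independent. A relation has the form $D+\sum_{j=3}^9n_jP_j\sim0$, where $\sum n_j=0$ and $D$ is a combination of the first four classes. Applying a transposition in $S_7$ gives $(n_j-n_k)(P_j-P_k)\sim0$. The pair $(P_j,P_k)$ is generic on $C\times C$, so $P_j-P_k$ is not torsion. Hence the $n_j$ are all equal, and so all zero. Since $(R_1,R_1',R_2,R_2')$ is generic on $C^4$, the coefficients of $D$ vanish too.

c) Let $\mathcal B$ be the variety of tuples $(C',Q_1,Q_2,P_3,\dots,P_8)$, each consisting of a cubic and eight points on it. It is birational to $(\pp^2)^8\times\pp^1$. We compute the fibre of $V\to\mathcal B$ over the generic point.

The line $L_i$ is the tangent to $C'$ at $Q_i$, and $P_i$ is its residual intersection with $C'$. The points $P_1,\dots,P_8$ are again generic on $C'$. So the cubic forms through them span a pencil $\langle\Phi_0,\Psi\rangle$ with nine distinct base points, where $\Psi$ is now an equation of $C'$. None of $O,Q_1,Q_2$ is a base point. The function $-\Phi_0/\Psi$ therefore restricts to a quadratic polynomial $s_i$ on the affine line $L_i\setminus\{Q_i\}$.

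Let $\Gamma$ be the affine conic $s_1(R_1)=s_2(R_2)$. The remaining data are a point of $\Gamma$ and a non-zero scalar multiple $\Phi$ of $\Phi_0+s_1(R_1)\Psi$. The open conditions in the definition of $V$ exclude only finitely many values of $s_1(R_1)$. Thus the generic fibre of $V\to\mathcal B$ is a dense open subset of $\Gamma\times\mathbb G_m$. In particular, $\Gamma$ is integral by a).

The conic $\Gamma$ has the rational point $(O,O)$. If this point were singular, $O$ would be the critical point of $s_1$. Then $O$ and $Q_1$ would be harmonic conjugates with respect to $R_1,R_1'$. This fails at the generic point of $V$, since $Q_1$ is chosen freely in 2). So $\Gamma$ is an integral conic with a smooth rational point. It is therefore rational over $\qq(\mathcal B)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eleven}]
By Theorem \ref{thm:crit} and Proposition \ref{prop:thin}i), it suffices to show that $\mathcal R_{10}(\qq)$ is transversal. Let $\pi$ be the composite $V\to\mathcal C\to\af^2$. Its generic fibre is geometrically integral. Above every non-zero geometric point of $\af^2$ there is a point at which $\pi$ is smooth, namely any point of $V$ over the corresponding Weierstrass form.

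Let $h=g_1\cdots g_s$, $\Theta$ and $\mathcal S$ be given. Lemma \ref{lem:cross} provides distinct primes $q_j\notin\mathcal S$ and non-empty open subsets of $V(\qq_{q_j})$ on which $\pi$ crosses $g_j$. As $V$ is smooth and rational, Proposition \ref{prop:thin}ii), iv) and v) give a point $w\in V(\qq)$ in all these open sets such that $\pi(w)\in U(\qq)\setminus\Theta$ and the ten sections of Lemma \ref{lem:V} remain independent at $w$.
\end{proof}

\subsection{Multiquadratic fields: Proof of Theorem \ref{thm:main}}

We first give all the twists by $m\in\mathcal D_L$ the same root number. We then adjust this common sign at a single prime of multiplicative reduction, keeping the other local conditions fixed. This last technique is used for more general extensions by Im and K\"onig \cite[Section 4.1]{IK}.

\begin{proof}
We may assume that $n\ge2$. By Proposition \ref{prop:thin}i), we may also assume that $K=L$ is multiquadratic. By Theorem \ref{thm:crit}, it is enough to show that $\mathcal R_{[L:\qq]}(L)$ is transversal. Let $h=g_1\cdots g_s$, $\Theta$ and $\mathcal S$ be given.

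Consider the curves
$$E_{a,b}\colon\ y^2+xy=x^3+ax+b.$$
They have $c_4=1-48a$ and $c_6=-1+72a-864b$, and discriminant
$$D(a,b)=-432b^2+(72a-1)b+a^2-64a^3.$$
The twist $E_{a,b}^d$ is $E_t$ for
$$t=t(a,b,d)=\bigl(-d^2c_4/48,\ -d^3c_6/864\bigr).$$
The map $(a,b)\mapsto t(a,b,1)$ is an automorphism of $\af^2$ over $\zz[1/6]$, and $D(a,b)=-16\Delta(t(a,b,1))$. By Proposition \ref{prop:thin}i) and ii), the preimage $\Theta'\subset\qq^3$ of $\Theta$ is thin.

\emph{Step 1: congruence conditions.} Apply Lemma \ref{lem:cross} to the identity of $\af^2$. We obtain primes $\fq_j\notin\mathcal S$ over distinct large primes $q_j$, and residue classes $t_j$ modulo $q_j^2$ whose rational points cross $g_j$ at $\fq_j$. Since $\Delta\mid h$, we may assume $\Delta(t_j)\not\equiv0\pmod{q_j^2}$.

Let $M_0$ be the product of the primes $p\ge5$ which ramify in $L$, and put $M=24M_0\prod q_j^2$. Fix a class of $(a,b)$ modulo $M$ such that
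$$(a,b)\equiv(0,-1)\bmod 24,\qquad(c_4,c_6)\equiv(48,0)\bmod M_0,\qquad t(a,b,1)\equiv t_j\bmod q_j^2.$$
On this class, $D\equiv1\pmod{24}$, $D\equiv64\pmod{M_0}$ and $q_j^2\nmid D$. Every $m\in\mathcal D_L$ divides $24M_0$, so $D$ is the square of a unit modulo $m$. Hence
\begin{equation}\label{eq:chi}
\chi_m(D)=1\quad\text{for all }m\in\mathcal D_L.
\end{equation}

\emph{Step 2: choice of $a$ and $b$.} By Proposition \ref{prop:thin}iii) and iv), we can choose an integer $a$ in its class so that, for all $b$ outside a thin set, the set $\{d\mid(a,b,d)\in\Theta'\}$ is thin.

As a polynomial in $b$, $D(a,b)$ is quadratic with discriminant $(1-48a)^3\ne0$. On our progression of values of $b$ it has no fixed square divisor. For primes dividing $M$ this was arranged in Step 1. Every other prime $p$ is at least $5$, and $D(a,\cdot)$ has at most two roots modulo $p$. By the classical squarefree sieve for quadratic polynomials \cite{Ri}, $D(a,b)$ is squarefree for a positive proportion of the progression.

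Choose such a $b$ outside the thin set above, with $D(a,b)<-M$. Then $E'=E_{a,b}$ is semistable of conductor $N=-D(a,b)$, and $N$ is coprime to $6M_0$. Since $N>M$ is squarefree, it has a prime factor $p_0\nmid M$.

\emph{Step 3: choice of $d$.} Consider the positive squarefree integers $d$ satisfying
$$d\equiv1\pmod{MN/p_0},\qquad\Bigl(\frac d{p_0}\Bigr)=-W(E').$$
They have positive density. For such $d$ and $m\in\mathcal D_L$, the product $dm$ is a fundamental discriminant (or $1$) coprime to $N$. By \eqref{eq:root} and \eqref{eq:chi},
$$W\bigl((E')^{dm}\bigr)=\chi_d(-N)\,\chi_m(D)\,W(E')=\Bigl(\frac d{p_0}\Bigr)W(E')=-1.$$
Apply \eqref{eq:gold} to the finitely many curves $(E')^m$. After discarding a set of density $0$, we find $d$ such that $(a,b,d)\notin\Theta'$ and all the curves $(E')^{dm}$ have rank $1$.

Put $t=t(a,b,d)$. Then $t\notin\Theta$, and $\operatorname{rank}E_t(L)=[L:\qq]$ by \eqref{eq:rank}. Since $d\equiv1\pmod{q_j^2}$, the point $t$ crosses $g_j$ at $\fq_j$ for every $j$.
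\end{proof}

\begin{remark}
The proof needs only that the curves $(E')^{dm}$ have positive rank. The parity conjecture for elliptic curves over $\qq$ could therefore replace Theorem \ref{thm:goldfeld}.
\end{remark}

\subsection{About the fields occurring in the theorems}\label{sec:fields}

By Theorem \ref{thm:crit}b), the Hilbert property for $\M_{1,n}$ over $K$ implies that infinitely many $j$-invariants belong to curves of rank at least $n-1$ over $K$. So a single field can work for all $n$ only if ranks over that field are unbounded.

The heuristic of Park, Poonen, Voight and Wood \cite{PPVW} predicts that only finitely many elliptic curves over $\qq$ have rank greater than $21$. If so, Question \ref{ques}c) has a negative answer for every $n\ge23$, and some field extension in Theorem \ref{thm:main} is unavoidable.

\section{A generalization to other families}\label{sec:gen}

For a general family, Lemma \ref{lem:ram} can fail. However, the space of unramified classes has dimension bounded independently of $\ell$ and of the ground field. A larger rank compensates for these classes.

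\begin{proof}[Proof of Theorem \ref{thm:gen}]
We may assume that $K=L$ is multiquadratic of degree at least $2r+4k$. Let $\Delta_0(\tau)$ be the discriminant of $E_0$. In this proof we use coordinates $t=(\tau,d)$ on $\af^2$. We let $U=\{d\Delta_0(\tau)\ne0\}$ and
$$E_t\colon\ dy^2=x^3+A_0(\tau)x+B_0(\tau),$$
and define $F$, $E$ and $X_r$ accordingly. The functions $\tau$, $x_i$ and $y_i/y_1$ generate the function field of $W_r$, and adjoining $y_1$ gives that of $X_r$. So $X_r$ is birational to $W_r\times\af^1$, and it suffices to show that $X_r(L)$ is not thin.

The modules $E[\ell]$ are absolutely irreducible under $\pi_1(U_{\overline\qq})$, so Lemma \ref{lem:etale} still holds. Given $Z$ and covers $\pi_i$, define their types, the triples $(\ell_i,\mathbf a_i,c_i)$ and the thin set $\Theta$ as in Section \ref{sec:crit}. Choose $h$ as there, now squarefree and vanishing on $\af^2\setminus U$.

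Call $c_i$ unramified if it comes from $H^1(\pi_1(U_L),E[\ell_i])$. This group injects into its geometric counterpart. As $\pi_1(U_{\overline\qq})$ is generated by $k+1$ elements and the coboundaries have dimension $2$, its dimension is at most $2k$.

If $c_i$ is not unramified, then by purity it is non-zero on the inertia group of a factor $g$ of $h$ which does not divide $d\Delta_0$. A point which crosses $g$ at a large prime has good reduction there. So Lemmas \ref{lem:cross} and \ref{lem:inertia}, with the proof of Lemma \ref{lem:kummer}, give a residue class of $t\in\zz^2$ modulo some integer $Q$ on which \eqref{eq:cond} has no solution for any such $c_i$.

We next find $t\notin\Theta$ in this class with $\operatorname{rank}E_t(L)\ge r+2k$. Choose $(\tau_0,d_0)\in U(\qq)$ in the class such that $\{d\in\qq\mid(\tau_0,d)\in\Theta\}$ is thin, and put $E'=E_{(\tau_0,d_0)}$. Let $N'$ be the product of the conductors of the curves $(E')^m$ for $m\in\mathcal D_L$. For squarefree $e\equiv1\pmod{8QN'}$, formula \eqref{eq:root} gives
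$$W\bigl((E')^{me}\bigr)=\operatorname{sgn}(e)\,W\bigl((E')^m\bigr).$$
For one choice of the sign of $e$, at least half of these root numbers equal $-1$. By \eqref{eq:gold}, \eqref{eq:rank} and Proposition \ref{prop:thin}iv), some $t=(\tau_0,d_0e)$ has the required properties.

It remains to avoid the unramified classes. Fix a prime $\ell$ occurring among the $\ell_i$. There are fewer than $\ell^{r+2k}$ pairs consisting of a non-zero vector in $\ff_\ell^r$ and an unramified class. For each pair, \eqref{eq:cond} holds on a proportion at most
$$|E_t(L)/\ell E_t(L)|^{-1}\le\ell^{-r-2k}$$
of the group $(E_t(L)/\ell E_t(L))^r$. So some element of this group satisfies none of the equations.

By the Chinese remainder theorem, there is a coset of a finite index subgroup of $E_t(L)^r$ on which all the equations \eqref{eq:cond} fail. As before, Theorem \ref{thm:cdjlz} provides a point of this coset outside $Z$ which lifts to none of the covers.
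\end{proof}

\end{document}
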